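# A short proof of the approximation scheme for fault-tolerant distributed storage

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given independent Bernoulli variables $X_1,\dots,X_n$ and a threshold $\theta$, we want nonnegative weights of sum at most 1 that maximize $\Pr[w\cdot X\ge\theta]$. Daskalakis, De, Diakonikolas, Moitra and Servedio gave a randomized additive approximation scheme for this problem. We give a short proof of their theorem by showing that, in some near-optimal solution, all but a bounded number of the weights follow an explicit formula. The resulting algorithm is deterministic. One further short argument removes their assumption that the probabilities are bounded away from zero.

## 1. Introduction

Node $i$ of a storage system survives with probability $p_i$, independently of the others. Let $X_i\in\{0,1\}$ indicate its survival, and number the nodes so that $p_1\ge\dots\ge p_n$. A vector $w\in\mathbb R^n_{\ge0}$ is *feasible* if $\|w\|_1\le1$. Given $\theta\in[0,1]$, put
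$$\mathrm{Obj}(w)=\Pr[w\cdot X\ge\theta],\qquad \mathrm{opt}=\max_{w\text{ feasible}}\mathrm{Obj}(w).$$
The maximum exists because Obj takes finitely many values. For $0<\varepsilon<1$, an *$\varepsilon$-solution* is a feasible $w$ with $\mathrm{Obj}(w)\ge\mathrm{opt}-\varepsilon$, together with a number within $\varepsilon$ of $\mathrm{Obj}(w)$. Let $\gamma=\min\{p_n,1-p_1\}$, and let $N$ be the bit length of the rational input.

### Previous results

The problem was posed by Jain, Demmer, Patra and Fall [9]. Leong, Dimakis and Ho [10] studied the case of equal probabilities. Ntranos, Caire and Dimakis [11] studied convex relaxations for unequal ones.

The best general result I know is the main theorem of Daskalakis, De, Diakonikolas, Moitra and Servedio [3]. Suppose that the $p_i$ are positive multiples of $\varepsilon/(4n)$ and that $p_1<1-\varepsilon$. Then a randomized algorithm finds an $\varepsilon$-solution with probability $1-\delta$ in time
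$$\mathrm{poly}\big(n,\,2^{\mathrm{poly}(1/\varepsilon,1/\gamma)},\,\mathrm{bit}(\theta)\big)\cdot\log(1/\delta).$$

Their proof first uses linear-fractional programming and determinant bounds to show that the tail of some optimal vector is either zero or not too light. It then distinguishes three cases, using the critical index of that vector, and gives a separate algorithm for each. These algorithms use two dynamic programs over moments of the tail, enumeration of threshold functions, and sampling. I know of no later simplification. De [4] extended the critical-index method to a different problem, stochastic knapsack.

### What is new

**Theorem 1.** *If $\gamma>0$, an $\varepsilon$-solution can be computed deterministically in time $\mathrm{poly}(N)\cdot2^{\mathrm{poly}(1/\varepsilon,1/\gamma)}$.*

This contains the theorem of [3], with no failure probability and no granularity assumption. Sections 2 and 3 give the whole proof, which has two steps.

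1. Some near-optimal solution gives every node after the first $L=O(\varepsilon^{-4}\gamma^{-1})$ a weight proportional to
$$\frac{(p_i-\theta)^+}{p_i(1-p_i)},\qquad\text{where }x^+=\max(x,0).$$
2. Only $L+1$ unknowns remain, and brute force finds them.

The first step is the new ingredient. Because the tail is explicit, the algorithm does not have to search for it or bound its size from below. The heavy-tail theorem, the critical index and the dynamic programs over moments are therefore not needed, and one algorithm replaces three.

Section 4, which is not needed for Theorem 1, removes the dependence on $\gamma$.

**Theorem 2.** *For arbitrary $p\in[0,1]^n$, an $\varepsilon$-solution can be computed deterministically in time $\mathrm{poly}(N)\cdot2^{\mathrm{poly}(1/\varepsilon)}$.*

I have not tried to optimize the polynomials in the exponents.

### The one quoted result

Where [3] uses the Berry–Esseen theorem, we use its classical $L^1$ version. See Goldstein [7, Theorem 1.1] for the constant.

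**Mean central limit theorem.** *Let $\xi_1,\dots,\xi_m$ be independent with mean zero and finite third moments. Let $T=\sum_i\xi_i$ have variance $\sigma^2>0$, and let $G$ be standard normal. For every 1-Lipschitz function $f$,*
$$|\mathbb Ef(T)-\mathbb Ef(\sigma G)|\le\sigma^{-2}\sum_i\mathbb E|\xi_i|^3 .$$

If all $|\xi_i|\le1$, the right side is at most 1, whatever $\sigma$ is. So if $T$ and $T'$ are two such sums, with summands in $[-1,1]$ and with the same variance, then
$$|\mathbb Ef(T)-\mathbb Ef(T')|\le2\qquad\text{for every 1-Lipschitz } f.\tag{1}$$

### Sources of ideas

Splitting the weights into a head and a tail, and summarizing the tail by two moments, comes from [3]. Weights proportional to excess mean over variance are familiar from portfolio theory [12]. Lemma 3 is a concentration inequality of Kolmogorov–Rogozin–Esseen type [5], proved here with the ramp function used in Stein's method [1]. Repeatedly compressing a distribution, as in Section 3, is a standard device [2, 8]. Section 4 adapts linear grouping from bin packing [6].

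## 2. A near-optimal solution with an explicit tail

In this section $0<p_i<1$ for all $i$. Let $\Delta_n=\{w\in\mathbb R^n_{\ge0}:\|w\|_1=1\}$, and call a vector *sorted* if its entries are nonincreasing.

Some optimal vector is sorted and lies in $\Delta_n$. Indeed, increasing a weight cannot decrease Obj. Also, if $i<j$ and $w_i<w_j$, swapping these two weights matters only when exactly one of the two nodes survives. The survivor is at least as likely to be $i$ as $j$, so the swap cannot decrease Obj either.

We first remove the budget constraint. For any nonzero $w\ge0$, put
$$S_w=\sum_iw_i(X_i-\theta),\qquad F(w)=\Pr[S_w\ge0]=\mathrm{Obj}(w/\|w\|_1).$$
Since $F$ is invariant under scaling, we may normalize $w$ as we like. Define
$$v_i=p_i(1-p_i),\qquad r_i=\frac{p_i-\theta}{v_i}=\frac{1-\theta}{1-p_i}-\frac{\theta}{p_i},\qquad V(w)=\sum_iv_i\min(w_i,1)^2 .$$
The second expression for $r_i$ shows that $r$ is sorted. The $i$th summand of $S_w$ has mean $v_ir_iw_i$ and variance $v_iw_i^2$. We will normalize $w$ by fixing the truncated variance $V(w)$, because it controls the probability of a narrow success.

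**Lemma 3.** *For every nonzero $w\ge0$ and every $\ell\ge0$,*
$$\Pr[0\le S_w\le\ell]\le\frac{\ell+2}{2\sqrt{V(w)}} .$$

*Proof.* Let $A$ be the event in question, let $u_i=\min(w_i,1)$, and let $\varphi(x)$ be the point of $[-1,\ell+1]$ nearest to $x$. Let $D_i\ge0$ be the increase in $\varphi(S_w)$ when $X_i$ is changed from 0 to 1 with the other variables fixed.

The two values of $S_w$ being compared differ by $w_i$. On $A$, one of them lies in $[0,\ell]$, so $D_i\ge u_i$. Therefore
$$\mathrm{Cov}(\varphi(S_w),X_i)=v_i\,\mathbb ED_i\ge v_iu_i\Pr[A].$$
Multiply by $u_i$, sum over $i$, and apply Cauchy–Schwarz. Since $\varphi$ takes values in an interval of length $\ell+2$, and $\mathrm{Var}(u\cdot X)=V(w)$, we get
$$V(w)\Pr[A]\le\mathrm{Cov}(\varphi(S_w),u\cdot X)\le\frac{\ell+2}{2}\sqrt{V(w)}.\qquad\blacksquare$$

Next, among weights in $[0,1]$ with a given variance, we find ones that nearly maximize the mean.

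**Lemma 4.** *Let $J\subseteq\{1,\dots,n\}$ and let $t\in[0,1]^J$ be nonzero. There is a sorted $u\in[0,1]^J$ with*
$$\sum_{i\in J}v_iu_i^2=\sum_{i\in J}v_it_i^2,\qquad\sum_{i\in J}v_ir_iu_i\ge\sum_{i\in J}v_ir_it_i-1,$$
*that has one of the following forms:*

- *(a) $u_i=\min(1,\lambda r_i^+)$ for all $i\in J$, where $\lambda>0$;*
- *(b) $u=(1,\dots,1,s,0,\dots,0)$, where $0<s\le1$.*

*Proof.* All indices range over $J$. Let $\sigma^2=\sum v_it_i^2$. We choose $u$ with $\sum v_iu_i^2=\sigma^2$, together with a multiplier $\kappa$, and put $g_i(x)=r_ix-\kappa x^2$. It suffices to show that
$$\sum v_ig_i(u_i)\ge\sum v_ig_i(t_i)-1,$$
since the quadratic terms cancel.

If $\sigma^2\le\sum_{r_i>0}v_i$, continuity in $\lambda$ gives such a $u$ of form (a). Take $\kappa=1/(2\lambda)$. Then every $u_i$ maximizes $g_i$ on $[0,1]$, and we are done.

Otherwise choose $u$ of form (b), which is possible because $\sigma^2\le\sum v_i$. Let $k$ be the position of $s$. Since $r$ is sorted and $\sigma^2>\sum_{r_i>0}v_i$, we have $r_k\le0$. Take $\kappa=r_k$. Each $g_i$ is then convex, with $g_i(0)=0$ and $g_i(1)=r_i-r_k$. So $u_i$ maximizes $g_i$ on $[0,1]$ for every $i\ne k$. At $k$ we have $g_k(t_k)\le0$ and $v_kg_k(s)=(p_k-\theta)s(1-s)\ge-1$. $\blacksquare$

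**Theorem 5 (explicit tail).** *Let $\ell\ge2$. Let $L$ be the least index with $v_1+\dots+v_L\ge\ell^4$, or $L=n$ if there is none. There are a sorted $w\in\Delta_n$ and a number $\lambda\ge0$ such that*
$$\mathrm{Obj}(w)\ge\mathrm{opt}-4/\ell\qquad\text{and}\qquad w_i=\lambda r_i^+\ \text{ for all }i>L .$$

*Proof.* Let $w\in\Delta_n$ be sorted and optimal. If $w_i=0$ for all $i>L$, take $\lambda=0$. Otherwise $w_1,\dots,w_{L+1}$ are positive and $v_1+\dots+v_{L+1}>\ell^4$. By continuity we can then rescale $w$ so that $V(w)=\ell^4$.

After rescaling, let $J=\{i:w_i<1\}$. This is a final segment of the indices. It contains $L+1$, since otherwise $V(w)>\ell^4$. Apply Lemma 4 to the weights in $J$, and let $w'$ be the result of replacing them by $u$. Then $w'$ is sorted and $V(w')=\ell^4$. We show that $w'/\|w'\|_1$ is the required vector.

*Shape.* If $w'_{L+1}=0$, take $\lambda=0$. If $w'_{L+1}>0$, then $w'_L<1$, since otherwise $V(w')>v_1+\dots+v_L\ge\ell^4$. So both $w'_L$ and $w'_{L+1}$ lie strictly between 0 and 1, which rules out form (b). Thus $u$ has form (a). For $i>L$ we have $w'_i<1$, and hence $w'_i=\lambda r_i^+$.

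*Value.* Let $f(x)=\min(1,x^+/\ell)$, which is nondecreasing and $(1/\ell)$-Lipschitz. Condition on the $X_i$ with $i\notin J$. Each of $S_w$ and $S_{w'}$ is now its mean plus a sum of independent centered terms in $[-1,1]$. By Lemma 4, the variances are equal and the mean of $S_{w'}$ is at least that of $S_w$ minus 1.

In passing from $\mathbb Ef(S_w)$ to $\mathbb Ef(S_{w'})$, exchanging the centered sums loses at most $2/\ell$, by (1). Changing the mean loses at most $1/\ell$. Remove the conditioning and apply Lemma 3:
$$F(w')\ \ge\ \mathbb Ef(S_{w'})\ \ge\ \mathbb Ef(S_w)-\frac3\ell\ \ge\ F(w)-\Pr[0\le S_w\le\ell]-\frac3\ell\ \ge\ \mathrm{opt}-\frac{\ell+2}{2\ell^2}-\frac3\ell .$$
Since $\ell\ge2$, this is at least $\mathrm{opt}-4/\ell$. $\blacksquare$

## 3. The algorithm

**Lemma 6.** *Let $b_1,\dots,b_d\in\Delta_n$ be rational vectors with disjoint supports, and let $K$ be their convex hull. One can deterministically compute $w\in K$ with $\mathrm{Obj}(w)\ge\max_K\mathrm{Obj}-\varepsilon/2$, and a number within $\varepsilon/4$ of $\mathrm{Obj}(w)$. The time is $2^{\mathrm{poly}(d,1/\varepsilon)}$ times a polynomial in the length of the input, including the $b_j$.*

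*Proof.* The variables $Z_j=b_j\cdot X$ are independent, and we must maximize $\Pr[a\cdot Z\ge\theta]$ over $a\in\Delta_d$. Put $q=\lceil8d/\varepsilon\rceil$.

*Replace each $Z_j$ by $q$ equally likely values.* We measure error by the Kolmogorov distance, the supremum distance between distribution functions. It does not increase when both variables are multiplied by a nonnegative constant, or when the same independent variable is added to both.

To *$m$-round* a finitely supported law with distribution function $H$, replace it by the uniform law on the list of quantiles $\min\{y:H(y)\ge k/m\}$, for $k=1,\dots,m$. The new distribution function is $\lfloor mH\rfloor/m$, so the error is at most $1/m$.

Build the law of $Z_j$ by adding its at most $n$ summands one at a time, and $nq$-round after each addition. At the end, $q$-round. This gives a variable $\tilde Z_j$, uniform on a list of $q$ values, with error at most $2/q$. The computation takes polynomial time, since each intermediate law has at most $2nq$ atoms, all of them subset sums of the entries of $b_j$.

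Take the $\tilde Z_j$ to be independent, and put $\tilde F(a)=\Pr[a\cdot\tilde Z\ge\theta]$. Replacing one coordinate at a time gives
$$\big|\tilde F(a)-\Pr[a\cdot Z\ge\theta]\big|\le2d/q\le\varepsilon/4\qquad\text{for all }a\in\Delta_d.\tag{2}$$

*Maximize $\tilde F$ exactly.* The value $\tilde F(a)$ is the fraction of a list of $q^d$ inequalities $a\cdot z\ge\theta$ that $a$ satisfies. The inequalities satisfied by a maximizer cut out a nonempty polytope in $\Delta_d$, and any vertex of that polytope is also a maximizer. Such a vertex is the unique solution of $\sum_ja_j=1$ together with $d-1$ of the $q^d+d$ equations $a\cdot z=\theta$ and $a_j=0$.

There are at most $(q^d+d)^{d-1}$ such systems. Solve the nonsingular ones, and among the solutions in $\Delta_d$ keep an $a$ with the largest $\tilde F(a)$. Output $\sum_ja_jb_j$ and $\tilde F(a)$. Both guarantees follow from (2). $\blacksquare$

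**Proof of Theorem 1.** Take $\ell=16/\varepsilon$, and let $L$ be as in Theorem 5. Apply Lemma 6 to the unit vectors $e_1,\dots,e_L$ and the vector
$$b=\frac{(0,\dots,0,r_{L+1}^+,\dots,r_n^+)}{r_{L+1}^++\dots+r_n^+},$$
omitting $b$ if the denominator is zero. By Theorem 5, their convex hull contains a vector of value at least $\mathrm{opt}-\varepsilon/4$. The output is therefore an $\varepsilon$-solution. Every $v_i$ is at least $\gamma/2$, so $L\le2\ell^4/\gamma+1$, which gives the running time. $\blacksquare$

**Remark.** The quoted central limit theorem is only a convenience. Write $B$ in place of $\ell^4$ in Theorem 5, so that the coordinates in $J$ contribute variance at most $B$. Take $f(x)=\psi(x/\ell)$, where $\psi$ is a fixed smooth nondecreasing function equal to 0 on $(-\infty,0]$ and to 1 on $[1,\infty)$. Following Lindeberg, replace the centered summands one at a time by normal variables of the same variance. By Taylor's theorem this changes $\mathbb Ef$ by $O(B/\ell^3)$. The total loss is then $O(B/\ell^3+1/\ell+\ell/\sqrt B)$, which is $O(\ell^{-1/4})$ for $B=\ell^{5/2}$. This also proves Theorem 1, with a larger polynomial in the exponent.

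## 4. Removing the dependence on $\gamma$

If some $p_i$ are tiny, $L$ may be large. We show that the unreliable nodes among the first $L$ can be grouped into a few blocks, with equal weights inside each block.

**Proof of Theorem 2.** If $p_1\ge1-\varepsilon$, output $e_1$ and the estimate 1. Otherwise discard the nodes with $p_i=0$. If no node remains, the problem is trivial.

Take $\ell$, $L$ and $b$ as in the proof of Theorem 1, and let $w$ be the sorted vector given by Theorem 5. Since $p_i\le v_i/\varepsilon$,
$$p_1+\dots+p_L\le P:=(\ell^4+1)/\varepsilon .$$
Put $\alpha=\varepsilon/(32P)$. Call node $i$ *light* if $i\le L$ and $p_i\le\alpha^2$. At most $P/\alpha^2$ of the first $L$ nodes are not light.

The *mass* of a set of nodes is the sum of their $p_i$. Cut the light nodes greedily, in order, into blocks $I_1,\dots,I_k$ with masses $m_j\in[\alpha,\alpha+\alpha^2]$, followed by a possibly empty block $I_{k+1}$ of mass less than $\alpha$. Then $k\le P/\alpha$.

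Obtain $w'$ from $w$ by lowering the weights in each nonempty block $I_j$ to their minimum $c_j$. We claim that
$$\mathrm{Obj}(w')\ge\mathrm{Obj}(w)-\varepsilon/4.\tag{3}$$

Let $R$ be the contribution to $w\cdot X$ of all nodes that are not light. Let $Y_j$ indicate that $I_j$ contains a survivor. We always have
$$w'\cdot X\ge R+\sum_{j=1}^{k-1}c_jY_j .$$
For $j\le k$, block $I_j$ contains two or more survivors with probability at most $m_j^2/2\le2\alpha^2$. So, except with probability $3\alpha+2k\alpha^2$, no block contains two survivors and $I_1\cup I_{k+1}$ contains none. In that case, because $w$ is sorted,
$$w\cdot X\le R+\sum_{j=1}^{k-1}c_jY_{j+1}.$$

The $Y_j$ and $R$ are mutually independent. For $j\le k$, inclusion–exclusion gives
$$\alpha-2\alpha^2\le m_j-m_j^2/2\le\Pr[Y_j=1]\le m_j\le\alpha+\alpha^2 .$$
Hence $(R,Y_1,\dots,Y_{k-1})$ and $(R,Y_2,\dots,Y_k)$ are within total variation distance $3k\alpha^2$. Altogether,
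$$\mathrm{Obj}(w)-\mathrm{Obj}(w')\le3\alpha+5k\alpha^2\le8P\alpha=\varepsilon/4,$$
which proves (3).

Now apply Lemma 6 to the following vectors: $e_i$ for each $i\le L$ that is not light, the uniform probability vector on each nonempty block, and $b$ if it is defined. They have disjoint supports, and their number is at most $P/\alpha^2+P/\alpha+2=\mathrm{poly}(1/\varepsilon)$.

The vector $w'$ is a nonnegative combination of them, with coefficients summing to at most 1. Increasing a coefficient cannot decrease Obj. So by Theorem 5 and (3), their convex hull contains a vector of value at least $\mathrm{opt}-\varepsilon/2$. Lemma 6 therefore returns an $\varepsilon$-solution in the stated time. $\blacksquare$
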